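# Contractibility of Bregman Intersections without the Legendre Transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelsbrunner and Wagner proved that non-empty common intersections of Bregman balls are contractible, so that the Bregman Čech and Delaunay complexes have the homotopy type of the union of balls. Their proof rests on the duality theory of functions of Legendre type. We give a direct proof, in which the contraction is obtained by minimizing a quotient of two explicit functions. It uses no conjugate function and no boundary condition, so it applies to every strictly convex differentiable function on an open convex domain. For functions of Legendre type, the same construction handles the Voronoi domains and leads to a short proof that the Čech and Delaunay radius functions are generalized discrete Morse functions.

## 1 Introduction

Topological data analysis describes a finite point set by growing balls around the points and recording which of them overlap. The record is faithful if the non-empty common intersections are contractible, subject to mild regularity conditions. Euclidean balls have this property because they are convex. Balls measured with a Bregman divergence [Bre67] need not be convex, as the Itakura–Saito divergence shows. The main theorem of Edelsbrunner and Wagner [EdWa16] says that they intersect contractibly nonetheless. The purpose of this paper is to prove this theorem from the definitions.

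**The contraction.** Let $D$ be a Bregman divergence on a domain $\Omega$, and let $\varphi(x)$ be the Euclidean distance from $x$ to the boundary of $\Omega$, capped at a positive constant. Fix $c\in\Omega$ and set

$$H(y,t)=\operatorname*{argmin}_{x\in\Omega}\ \frac{(1-t)\,D(x\|y)+t\,D(x\|c)}{\varphi(x)} .$$

This homotopy moves every point $y$ to $c$. The first-order condition at the minimum will show that, for all $x\in\Omega$,

$$D(x\|H(y,t))\le(1-t)\,D(x\|y)+t\,D(x\|c).$$

Hence $H$ contracts, all at once, every ball that contains $c$.

**Related work.** The proof in [EdWa16] builds on Bauschke and Borwein [BaBo97] and on Boissonnat, Nielsen and Nock [BNN10]. It constructs the conjugate of the generating function and shows that the gradient is a homeomorphism that exchanges the arguments of the divergence. It then invokes Rockafellar's theorem [Roc70, Theorem 26.5] to conclude that the conjugate domain is convex. This last step carries the difficulty, and it is the reason for assuming that the gradient blows up at the boundary. Recent accounts of Bregman geometry [PKW25, Nie26] rely on the same duality, and we know of no earlier proof of contractibility that avoids it.

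Several of our ingredients have precedents. Without the denominator, $H(y,t)$ would be a sided Bregman centroid [NiNo09], which may fail to exist. Deriving an inequality between divergences from a first-order condition is the idea of Bregman's projection inequality [Bre67], used for domination of forecasts in [PSL09]. The inequality for $H$ has the form of Takahashi's axiom for convex metric spaces [Tak70]. What we add is the division by $\varphi$, which forces a minimum to exist and keeps the inequality exact.

**Results.** We prove the following statements.

1. For every strictly convex differentiable function on an open convex domain, any family of Bregman balls has an empty or contractible intersection.
2. For functions of Legendre type, the same holds for Voronoi domains and for the balls clipped to them.
3. For functions of Legendre type and points in general position, the Čech and Delaunay radius functions are generalized discrete Morse functions.

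Result 1 is the main theorem of [EdWa16] with its boundary condition removed. Its whole proof is the Retraction Lemma in Section 2 and one paragraph in Section 3. Together with the Nerve Theorem, Results 1 and 2 give the homotopy types and persistence diagrams of the Čech and Delaunay complexes.

*Scope.* Results 2 and 3 are also from [EdWa16], and we include them to show that they do not need the conjugate function either. The proof of Result 3 follows the plan of Bauer and Edelsbrunner [BaEd17]. We do not revisit Vietoris–Rips complexes or algorithms.

**Outline.** Section 2 recalls Bregman divergences and constructs a retraction. Section 3 proves Results 1 and 2, and Section 4 proves Result 3. Section 5 closes with two questions.

## 2 Bregman Divergences

Throughout, $\Omega\subseteq\mathbb R^n$ is non-empty, open and convex, and $F\colon\Omega\to\mathbb R$ is strictly convex and differentiable. We use the standard fact that the gradient of a differentiable convex function is continuous [Roc70, Corollary 25.5.1].

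**Divergences and balls.** The *Bregman divergence* from $x$ to $y$ is

$$D(x\|y)=F(x)-F(y)-\langle\nabla F(y),x-y\rangle .$$

We write $D_y$ for the function $x\mapsto D(x\|y)$. It is strictly convex, zero at $y$, and positive elsewhere. The *primal ball* with center $x$ and radius $r\ge 0$ is $B(x;r)=\{y\in\Omega\mid D_y(x)\le r\}$. The sublevel sets of $D_y$ are the *dual balls* with center $y$.

Adding an affine function to $F$ does not change the divergence. So if $g-F$ is affine, then

$$g(x)=g(z)+\langle\nabla g(z),x-z\rangle+D_z(x)\qquad\text{for all }x,z\in\Omega. \tag{1}$$

These functions $g$ form an affine space of dimension $n+1$, in which convergence is uniform on compact subsets of $\Omega$. The map $y\mapsto D_y$ into this space is continuous. Let

$$\mathcal G=\operatorname{conv}\{D_y\mid y\in\Omega\}$$

be the convex hull of its image. Every $g\in\mathcal G$ is non-negative and strictly convex.

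**Retraction.** Fix $\varepsilon>0$ and set $\varphi(x)=\min\{\varepsilon,\operatorname{dist}(x,\mathbb R^n\setminus\Omega)\}$, with $\varphi\equiv\varepsilon$ if $\Omega=\mathbb R^n$. This function is continuous and positive on $\Omega$. It is concave there, because a convex combination of two Euclidean balls in $\Omega$ lies in $\Omega$.

**Retraction Lemma.** *For each $g\in\mathcal G$, the quotient $g/\varphi$ has a unique minimizer $z(g)\in\Omega$. The map $z\colon\mathcal G\to\Omega$ is continuous, $z(D_y)=y$, and*

$$D_{z(g)}\le g\quad\text{on }\Omega. \tag{2}$$

*Proof.* (a) *Minimizer.* We have $g\ge tD_y$ for some $y\in\Omega$ and $t>0$. By convexity of $D_y$, there is $\delta>0$ such that $g(x)\ge\delta\|x-y\|$ outside a small Euclidean ball around $y$. Hence $g/\varphi$ tends to infinity as $x$ tends to infinity or to the boundary of $\Omega$. It therefore attains a minimum, $m\ge0$, at some $z\in\Omega$. The function $g-m\varphi$ is non-negative and strictly convex, so $z$ is its only zero. If $g=D_y$, then clearly $z=y$.

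(b) *Inequality.* For $x\in\Omega$ and $0<s\le1$, concavity and positivity of $\varphi$ give

$$g(z+s(x-z))\ \ge\ m\,\varphi(z+s(x-z))\ \ge\ (1-s)\,m\,\varphi(z)\ =\ (1-s)\,g(z).$$

Differentiating at $s=0$, we get $g(z)+\langle\nabla g(z),x-z\rangle\ge0$. By (1), this is (2).

(c) *Continuity.* Let $\Sigma\subseteq\Omega$ be a small Euclidean sphere around $z=z(g)$. For $h=g$, we have $h/\varphi>\mu$ on $\Sigma$, where $\mu=h(z)/\varphi(z)\ge0$. By compactness of $\Sigma$, this remains true for all $h\in\mathcal G$ near $g$. The convex set $\{h-\mu\varphi\le0\}$ then contains $z$ and $z(h)$ and misses $\Sigma$. So $z(h)$ lies inside $\Sigma$. ∎

## 3 Proximity Complexes

We treat the balls first, for arbitrary $F$. The boundary condition enters only when we turn to Voronoi domains.

**Contractibility for balls.** A space $I$ is a *retract* of $C$ if there are continuous maps $I\to C\to I$ whose composition is the identity.

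**Contractibility Theorem for Balls.** *Let $X\subseteq\Omega$ be any set and $r\ge0$. Then $I=\bigcap_{x\in X}B(x;r)$ is a retract of a convex set. In particular, it is empty or contractible.*

*Proof.* The set $C=\{g\in\mathcal G\mid g\le r\text{ on }X\}$ is convex. The map $y\mapsto D_y$ sends $I$ into $C$ by definition, the map $z$ sends $C$ into $I$ by (2), and their composition is the identity. For any $c\in I$, the homotopy $H(y,t)=z((1-t)D_y+tD_c)$ thus contracts $I$ to $c$. ∎

This completes the proof of the main theorem. The argument is unchanged if each ball has its own radius.

**Functions of Legendre type.** We say $F$ is of *Legendre type* if $\|\nabla F(y)\|\to\infty$ whenever $y$ approaches a boundary point of $\Omega$. Under this condition, we can dispense with the denominator.

**Center Lemma.** *Let $F$ be of Legendre type.*

*(i) Every primal ball is closed in $\mathbb R^n$.*

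*(ii) Every $g\in\mathcal G$ has a unique minimizer $c=c(g)\in\Omega$. It depends continuously on $g$, and $D_c=g-g(c)$.*

*Proof.* (i) For $y\in B(x;r)$ and all $w$ of a fixed small length, the inequality $D_y(x+w)\ge0$ gives

$$\langle\nabla F(y),w\rangle\le r+F(x+w)-F(x).$$

So $\nabla F$ is bounded on the ball, which therefore has no limit point on the boundary of $\Omega$. The ball is closed in $\Omega$ by continuity.

(ii) Fix $y\in\Omega$ and write $z_\varepsilon$ for $z(g)$. For small $\varepsilon$, the function $\varphi$ is maximal at $y$, so $g(z_\varepsilon)\le g(y)$. By the lower bound on $g$ in step (a), these points $z_\varepsilon$ form a bounded set. By (2), they lie in $B(y;g(y))$, so by (i) they stay in one compact subset of $\Omega$. Once $\varepsilon$ is small enough, $\varphi$ is thus constant near $z_\varepsilon$, and $\nabla g(z_\varepsilon)=0$. With $c=z_\varepsilon$, equation (1) reads $g=g(c)+D_c$. Continuity follows from step (c) with $\varphi\equiv1$. ∎

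**Contractibility for Voronoi domains.** For finite $X\subseteq\Omega$, the *primal Voronoi domain* of $p\in X$ is

$$V(p)=\{y\in\Omega\mid D_y(p)\le D_y(x)\text{ for all }x\in X\}.$$

We set $B(p;\infty)=\Omega$, so that one statement covers both Voronoi domains and clipped balls.

**Contractibility Theorem for Voronoi Domains.** *Let $F$ be of Legendre type, $X\subseteq\Omega$ finite, $P\subseteq X$, and $0\le r\le\infty$. Then $I=\bigcap_{p\in P}[B(p;r)\cap V(p)]$ is a retract of a convex set. In particular, it is empty or contractible.*

*Proof.* Let $C$ be the convex set of all $g\in\mathcal G$ with $g(p)\le r$ and $g(p)\le g(x)$ for $p\in P$ and $x\in X$. The map $y\mapsto D_y$ sends $I$ into $C$. Subtracting the non-negative constant $g(c)$ preserves the defining inequalities, so $g\mapsto c(g)$ sends $C$ into $I$. Finally, $c(D_y)=y$. ∎

**Example.** The boundary condition cannot be dropped from the second theorem. Let $F(x)=-\ln x_1-\ln x_2$ on $\Omega=\{x_1,x_2>0,\ x_1+x_2>10\}$, and let $X$ consist of $p=(10,1)$ and $q=(11,2)$. Then

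$$V(p)\cap V(q)=\{y\in\Omega\mid 1/y_1+1/y_2=\ln 2.2\}.$$

This set meets the segment $pq$ and is symmetric in the two coordinates. It misses the diagonal, on which $1/y_1+1/y_2<0.4$, so it is disconnected.

Its homeomorphic image under $\nabla F$ is the intersection of $\nabla F(\Omega)$ with a line. Hence $\nabla F(\Omega)$ is not convex, and the duality argument does not apply to this $F$. The theorem for balls still does.

**Čech and Delaunay complexes.** For finite $X\subseteq\Omega$, the *Čech complex* for radius $r$ is the nerve of the balls $B(x;r)$, $x\in X$. The *Delaunay complex* is the nerve of the clipped balls $B(x;r)\cap V(x)$. Both families are closed covers of the union of the balls. We use the following published result, whose sources are given in Appendix A.

**Nerve Theorem.** *Suppose a metrizable space is covered by finitely many closed sets whose non-empty intersections are retracts of convex subsets of Euclidean space. Then the space is homotopy equivalent to the nerve. The resulting isomorphisms in homology commute with inclusions of such covers.*

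The two Contractibility Theorems supply exactly this hypothesis.

**Homotopy Corollary.** *For finite $X\subseteq\Omega$ and every $r\ge0$, the Čech complex is homotopy equivalent to $\bigcup_{x\in X}B(x;r)$, and the two filtrations have the same persistence diagrams. If $F$ is of Legendre type, both statements also hold for the Delaunay complex.*

## 4 Radius Functions

In this section, $F$ is of Legendre type and $X\subseteq\Omega$ is finite. The *Čech* and *Delaunay radius functions* map a simplex to the least $r$ for which it belongs to the respective complex. The joint treatment of the two functions and the description of their intervals are those of [BaEd17]. We replace the Karush–Kuhn–Tucker conditions used there by a direct perturbation.

**Admissible balls.** We identify the dual ball with center $y$ and radius $r$ with the function $g=D_y-r$, so its boundary is the zero set of $g$. Set $E=\emptyset$ in the Čech case and $E=X$ in the Delaunay case. Call $g$ *admissible* for a non-empty $Q\subseteq X$ if

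$$g\le0\text{ on }Q\qquad\text{and}\qquad g\ge0\text{ on }E .$$

A point $y$ lies in all balls, respectively all clipped balls, of radius $r$ around the points of $Q$ iff $D_y-s$ is admissible for some $s\le r$. Indeed, we may take $s=\max_Q D_y$. The value $\varrho(Q)$ of the radius function is therefore the least radius of an admissible ball.

**Smallest Ball Lemma.** *If $Q$ has an admissible ball, then it has a smallest one.*

*Proof.* Fix an admissible ball $g_1=D_{y_1}-r_1$, and let $g_0=D_{y_0}-r_0$ be another with $g_1(y_0)>0$. By the Center Lemma, $g_t=(1-t)g_0+tg_1$ is an admissible ball whose center $y_t$ moves continuously from $y_0$ to $y_1$. For some $t$ we have $g_1(y_t)=0$, and then the radius of $g_t$ is $-g_t(y_t)=-(1-t)g_0(y_t)\le r_0$.

It thus suffices to minimize over admissible balls with radius at most $r_1$ and center in the bounded set $\{g_1\le0\}$. Their centers lie in $B(q;r_1)$ for any $q\in Q$. By part (i) of the Center Lemma, these balls form a compact set. ∎

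**Discrete Morse theory.** As in [EdWa16], we say $X$ is in *general position* if every $P\subseteq X$ with at most $n+1$ points is affinely independent, and no point of $X\setminus P$ lies on the boundary of its smallest dual circumball. Here a *circumball* of $P$ is a ball with $P$ on its boundary.

A function $\varrho$ on a simplicial complex is a *generalized discrete Morse function* if the complex can be partitioned into intervals $[L,U]=\{Q\mid L\subseteq Q\subseteq U\}$ such that $P\subseteq Q$ implies $\varrho(P)\le\varrho(Q)$, with equality iff $P$ and $Q$ lie in the same interval.

**GDMF Theorem.** *If $F$ is of Legendre type and $X$ is in general position, then the Čech and Delaunay radius functions are generalized discrete Morse functions.*

*Proof.* Let $g=D_c-r$ be a smallest admissible ball for $Q$, and set

$$S=\{x\in X\mid g(x)=0\},\qquad U=\{x\in X\mid g(x)\le0\}.$$

Two balls differ by an affine function, so $n+1$ affinely independent points have at most one circumball. General position therefore forces $|S|\le n+1$, and $S$ is affinely independent.

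We claim that $h(c)\le0$ for every affine function $h$ with $h\le0$ on $S\cap Q$ and $h\ge0$ on $S\cap E$. Otherwise, $h>0$ on a closed Euclidean ball $N\subseteq\Omega$ around $c$. For small $s>0$, the function $g+sh$ satisfies the inequalities that define admissibility, and it is larger on the boundary of $N$ than at $c$. It thus has a critical point $c'$ in $N$. By (1), it equals $D_{c'}-r'$ with $-r'=g(c')+sh(c')>-r$. This contradicts the minimality of $r$.

Applied to functions $h$ that vanish on $S$, the claim shows that $c$ lies in the affine hull of $S$. Write $c=\sum_{x\in S}\lambda_xx$ with $\sum\lambda_x=1$, and set $L=\{x\in S\mid\lambda_x>0\}$. Applied to functions that are $\pm1$ at one point of $S$ and zero at the others, the claim shows that $\lambda_x>0$ implies $x\in Q$, and $\lambda_x<0$ implies $x\in E$. In particular, $Q\in[L,U]$, an interval that depends only on $g$.

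Conversely, let $Q'\in[L,U]$. Then $g$ is admissible for $Q'$. If $g'=D_{c'}-r'$ is also admissible for $Q'$, then, since $g'-g$ is affine,

$$D(c\|c')-r'+r=(g'-g)(c)=\sum_{x\in S}\lambda_x\,g'(x)\le0 .$$

So $r'\ge r$, with equality only if $g'=g$.

Hence smallest admissible balls are unique, and the simplices that share one form an interval. Finally, if $P\subseteq Q$, then the smallest ball of $Q$ is admissible for $P$. Thus $\varrho(P)\le\varrho(Q)$, with equality iff the two simplices share their smallest ball. ∎

## 5 Discussion

The Legendre transform makes an intersection of Bregman balls homeomorphic to a convex set. For contractibility and for the Nerve Theorem, a retract of a convex set is enough, and the retraction comes from a single minimization. In particular, the Čech complex remains faithful when a divergence is restricted to any open convex subdomain that contains the data. We leave two questions open.

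- Can the Delaunay complex have the wrong homotopy type if $F$ is not of Legendre type? The example in Section 3 shows only that the hypothesis of the Nerve Theorem can fail.
- Step (b) of the Retraction Lemma is independent of the dimension, while steps (a) and (c) use compactness. Which assumptions replace compactness for divergences on function spaces?

## A The Nerve Theorem for Closed Covers

The statement in Section 3 is a special case of [BKRR23, Theorem 5.9]. For a finite closed cover $(A_i)$ of a metrizable space, write $A_T=\bigcap_{i\in T}A_i$ and $L_T=\bigcup_{J\supsetneq T}A_J$. Suppose that every non-empty $A_T$ is contractible and every pair $(A_T,L_T)$ has the homotopy extension property. The cited theorem then says that the natural maps from the blowup complex to the space and to the nerve are homotopy equivalences.

Three classical facts about metrizable spaces give the extension property. A retract of a convex set is an absolute neighborhood retract, or ANR [Dug51]. A union of two closed ANRs whose intersection is an ANR is again an ANR [Hu65], so $L_T$ is an ANR by induction. Finally, an ANR and a closed ANR subspace form a pair with the homotopy extension property [Hu65].
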